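\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\defi}[1]{{\upshape\sffamily #1}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\dd}{\underline{d}}
\newcommand{\N}{\underline{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\oo}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\bw}{{\textstyle\bigwedge}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\coker}{\operatorname{coker}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp representation stability for syzygies]{Sharp representation stability for syzygies of line bundles on Segre--Veronese varieties}
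\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13D02, 14M12, 05E10, 55U10}
\keywords{Syzygies, representation stability, Segre--Veronese varieties, packing complexes, chessboard complexes}

\begin{abstract}
Raicu proved that the syzygy modules $K_{p,q}$ of a line bundle on a Segre--Veronese variety, or equivalently the rational homology groups of packing complexes, become representation stable when some parameters grow and the others stay fixed. We compute the stable multiplicities, which his theorem leaves undetermined, from the syzygies of the fixed factors. We find the optimal stable range as a function of $p$ and the degrees of the embedding. In every row of the Betti table in which the fixed factors have syzygies, we find the exact onset of stability for all large $p$, provided that the growing factors have degree at least two or that the fixed factors have degree one. This includes all Segre embeddings. An appendix describes the stable integral homology.
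\end{abstract}

\maketitle

\section{Introduction}

Raicu's representation stability theorem \cite{Rai} for the syzygies of line bundles on Segre--Veronese varieties raises two questions: what the stable representations are, and where stability begins. This paper answers the first in terms of the factors that are held fixed. It answers the second for large homological degree in two broad families, one of which contains all Segre embeddings.

Let $V_1,\dots,V_n$ be vector spaces over a field of characteristic zero, and let $\dd=(d_1,\dots,d_n)$ consist of positive integers. We write
\[K^{\dd}_{p,q}(\ul b)=K_{p,q}\big(\PP V_1\times\cdots\times\PP V_n,\ \mc O(\ul b);\ \mc O(\dd)\big)\]
for the Koszul cohomology group, viewed as a functor of the $V_i$. Choose $1\leq r<n$. We call the indices $i\leq r$ \defi{moving} and the others \defi{fixed}, and we split tuples accordingly, as in $\dd=(\dd',\dd'')$. Fix integers $p,q\geq0$ and a tuple $\ul b''\geq\ul 0$ with $b_j<d_j$ for some $j>r$, and set
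\[N_i=(p+q)d_i+b_i,\qquad i=1,\dots,n.\]
For a partition $\mu$, put $\mu[N]=(N-|\mu|,\mu_1,\mu_2,\dots)$. By \cite[Thms.~5.1, 5.3]{Rai} there are integers $m_\la$, independent of $\N'$, such that
\begin{equation}\label{eq:decomp}
K^{\dd}_{p,q}(\ul b)=\bigoplus_\la\big(S_{\la^1[N_1]}V_1\oo\cdots\oo S_{\la^r[N_r]}V_r\oo S_{\la^{r+1}}V_{r+1}\oo\cdots\oo S_{\la^n}V_n\big)^{\oplus m_\la}
\end{equation}
whenever $\N'\geq2(p+q)\dd'$. Raicu computed the $m_\la$ for one family of linear syzygies of Segre varieties \cite[Thm.~6.1]{Rai} and left the general case open. Our first result settles it.

\begin{theorem}\label{thm:mult}
Put $U=\bigotimes_{j>r}\Sym^{d_j}V_j$ and $G=\bigoplus_{\ul e}\bigotimes_{i\leq r}\Sym^{e_i}V_i$, where the sum is over the nonzero $\ul e$ with $\ul 0\leq\ul e\leq\dd'$. The stable multiplicities in \eqref{eq:decomp} are given by
\[\bigoplus_\la\big(S_{\la^1}V_1\oo\cdots\oo S_{\la^n}V_n\big)^{\oplus m_\la}\simeq\bigoplus_{t=0}^p\ \bw^t(G\oo U)\oo K^{\dd''}_{p-t,q}(\ul b'').\]
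\end{theorem}

We call $\ul s=(s_1,\dots,s_r)$ a \defi{stable range} if representation stability holds for $\N'\geq\ul s$. As in \cite{Rai}, this is a condition on the stabilization maps (Definition~\ref{def:range}), and it implies \eqref{eq:decomp}. A stable range is \defi{exact} if every stable range is coordinatewise at least as large. The onset of stability depends on the column in which row $q$ of the Betti table of the fixed factors begins:
\[P=\min\{c:\ K^{\dd''}_{c,q}(\ul b'')\neq0\}\in\ZZ_{\geq0}\cup\{\infty\}.\]
By Lemma~\ref{lem:P} we have $P\geq q^2$, and $P$ is finite unless $\dd''=(1)$ and $q\geq1$. If there are at least two fixed factors, all of degree one, then $P=q(q+b)$, where $b$ is the second smallest entry of $\ul b''$.

\begin{theorem}\label{thm:range}
With the notation above, the following hold.
\begin{enumerate}
\item[(a)] The integers $s_i=\max\{2d_i(p-P),\ p(d_i+1)+d_i\}$ form a stable range.
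\item[(b)] Every stable range satisfies $s_i\geq2d_i(p-P)$ for all $i\leq r$.
\item[(c)] The exact stable range is
\[\ul s=2(p-P)\cdot(d_1,\dots,d_r)\]
in each of the following cases:
\begin{enumerate}
\item[(i)] $q=0$, in which case $P=0$;
\item[(ii)] $d_1,\dots,d_r\geq2$ and $p\geq4P+2$;
\item[(iii)] $d_{r+1}=\cdots=d_n=1$, $q\geq2$ and $p\geq(60P)^{2^{n-2}}$.
\end{enumerate}
\item[(d)] If $q=1$ and $(d_j,b_j)=(1,0)$ for some $j>r$, then the range in {\upshape(a)} is exact for every $p$.
\end{enumerate}
\end{theorem}

Thus Raicu's range $2(p+q)\dd'$ is exact if and only if $q=0$. By (a), (c)(i) and (d), the best range that depends only on $p$ and $d_i$ is $\max\{2pd_i,\ p(d_i+1)+d_i\}$. For a Segre embedding with at least two fixed factors, the exact range is
\[s_i=\begin{cases}2p&\text{if }q=0,\\ 2p+1&\text{if }q=1,\\ 2p-2q(q+b)&\text{if $q\geq2$ and $p$ is large.}\end{cases}\]

The next bound holds for all $p\geq1$ and needs no information about the fixed factors.

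\begin{theorem}\label{thm:uniform}
Let $p\geq1$. Suppose that
\[s_i\geq d_i\cdot\max\{2(p-q^2),\ p+3\sqrt p\}\quad\text{for all }i\leq r,\]
and that $s_i\geq2(p-(q-1)^2)+1$ whenever $d_i=1$. Then $\ul s$ is a stable range.
\end{theorem}

The term $2d_i(p-q^2)$ cannot be lowered, because $P=q^2$ for $\dd''=(1,1)$ and $\ul b''=(0,0)$. For $q\geq\sqrt{p/2}+1$ the theorem gives the range $d_i(p+3\sqrt p)$. For comparison, $K^{\dd}_{p,q}(\ul b)$ vanishes for degree reasons as soon as some $N_i<pd_i$.

These results do not give the exact range for all parameters. If $p\geq4P+2$ but neither (c) nor (d) applies, then (a) and (b) agree in the coordinates with $d_i\geq2$ and differ by $2P+1$ in the others. For smaller $p$ we have in general only the bounds stated. When $p<P$ the stable value is zero, and the question becomes one about the exact vanishing range for syzygies, of the kind studied in \cite{EL,Par,Vu}.

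All of the above can be read as statements about simplicial complexes. The vertices of the \defi{packing complex} $\C^{\dd}_{\N}$ are the tuples $(\alpha_1,\dots,\alpha_n)$ with $\alpha_i\subset\{1,\dots,N_i\}$ and $|\alpha_i|=d_i$. A set of vertices is a face if its members are pairwise disjoint in every coordinate. Schur--Weyl duality turns $K^{\dd}_{p,q}(\ul b)$ into $\tilde H_{p-1}(\C^{\dd}_{\N})$ \cite{KRW}, and $q$ is recovered from $p+q=\min_{j>r}\lfloor N_j/d_j\rfloor$.

\begin{example}
Take $\dd=(1,1,1)$, $r=1$, $\N''=(3,3)$ and $p=2$, so that $q=P=1$. Theorems~\ref{thm:mult} and~\ref{thm:range}(d) give
\[\tilde H_1(\C^{\dd}_{(N,3,3)})=[N]\oo\big([2,1]\oo[1^3]+[1^3]\oo[2,1]\big)+[N-1,1]\oo\big([2,1]+[1^3]\big)\oo\big([2,1]+[1^3]\big)\]
for $N\geq5$. For a larger example, $\tilde H_{39}(\C^{(2,1,1)}_{(N,43,43)})$ has $q=3$ and $P=9$. It becomes stable exactly at $N=124$, whereas \cite{Rai} gives $172$.
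\end{example}

The general theory of FI--modules also yields stable ranges when $r=1$. The method of Church, Ellenberg and Farb \cite{CEF} for complexes of free FI--modules, in the form recalled in \cite[\S2]{RY}, gives $(2p+1)d_1$. The later results \cite{CMNR,GL,Bah} allow arbitrary coefficients. Applied to the generation degrees of the chain modules, they again give ranges of about $2pd_1$. None of these identifies the multiplicities or gives a lower bound.

We follow Sam and Snowden \cite{SS} in replacing an FI--module by a homogeneous bundle on projective space and applying Bott's theorem. We combine this with kernel bundles (see \cite{EL}) and with Garland's method \cite{Gar}; Laplacians were first applied to chessboard complexes by Friedman and Hanlon \cite{FH}. Theorem~\ref{thm:mult} has the shape of the fiber theorem of Bj\"orner, Wachs and Welker \cite{BWW} for the projection $\C^{\dd}_{\N}\to\C^{\dd''}_{\N''}$, and the Appendix is modeled on that theorem.

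Section~\ref{sec:prelim} collects the preliminaries. Section~\ref{sec:bundles} compares syzygies with sections of vector bundles on the moving factors. Section~\ref{sec:stability} proves the three theorems, except for Theorem~\ref{thm:range}(c)(iii). That case is harder, and it occupies Section~\ref{sec:segre}. Section~\ref{sec:example} shows that it needs a stronger hypothesis on $p$ than case (ii) does. The Appendix treats integer coefficients.

\section{Preliminaries}\label{sec:prelim}

\subsection{Representation theory}

Our constructions are polynomial functors of the $V_i$. Unless a dimension is specified, each $V_i$ is taken to be large compared with the integers under discussion. Each $V_i$ has an ordered basis, whose first element $y_i$ is the highest weight vector. We use the convention $H^0(\PP V,\mc O(1))=V$, and $\Omega$ is the cotangent bundle.

\begin{theorem}[{Bott, see \cite[Ch.~4]{Wey}}]\label{thm:bott}
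Let $N\geq0$, let $\mu$ be a partition, and let $\dim V>|\mu|$. If there is a partition $\la\vdash N$ with
\[\mu=(\la_1+1,\dots,\la_j+1,\la_{j+2},\la_{j+3},\dots),\]
then $H^j(\PP V,S_\mu\Omega\oo\mc O(N))=S_\la V$. Otherwise this group is zero. In particular, for $N\geq|\mu|+\mu_1$ the only cohomology is $H^0=S_{\mu[N]}V$.
\end{theorem}

\subsection{Koszul homology and packing complexes}

Put $R_{\ul e}=\bigotimes_i\Sym^{e_i}V_i$, which is zero if some $e_i<0$. Consider the Koszul complex with terms
\[C_a^{\dd}(\N)=\bw^aR_{\dd}\oo R_{\N-a\dd}.\]
We denote its cycles and homology by $Z^{\dd}_a(\N)$ and $H^{\dd}_a(\N)$, and omit $\dd$ when it is clear. Then $H_p(\N)=K^{\dd}_{p,q}(\ul b)$.

When $\dim V_i=N_i$, the multilinear weight space of $C_a(\N)$ has a basis indexed by the $a$--element faces of $\C^{\dd}_{\N}$, and the Koszul differential is the simplicial boundary. Hence $H_p(\N)$ is Schur--Weyl dual to $\tilde H_{p-1}(\C^{\dd}_{\N})$. An inclusion of packing complexes corresponds to multiplication by the new variables.

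The definition of stability in \cite[Def.~3.2]{Rai} asks for the following. Induce the $\la[N]$--isotypic component from degree $N$ to degree $N+e$. The $\la[N+e]$--isotypic part of the result must map isomorphically onto the $\la[N+e]$--isotypic component in degree $N+e$. Induction corresponds to tensoring with $V^{\oo e}$, and $S_{\la[N+e]}V$ occurs once in $S_{\la[N]}V\oo V^{\oo e}$, as the Cartan product. So the definition takes the following form.

\begin{definition}\label{def:range}
A tuple $\ul s\in\ZZ_{\geq0}^r$ is a \defi{stable range} if the following holds for all $\N'\geq\ul s$, all $\ul e\geq\ul 0$ and all partitions $\la^1,\dots,\la^r$. Multiplication by $y_1^{e_1}\cdots y_r^{e_r}$ is a bijection from the space of highest weight vectors of weight $(\la^i[N_i])_{i\leq r}$ in $H_p(\N',\N'')$ to the space of those of weight $(\la^i[N_i+e_i])_{i\leq r}$ in $H_p(\N'+\ul e,\N'')$. Such a space is zero if its weight is not dominant.
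\end{definition}

\subsection{A vanishing lemma}

The following is Garland's argument \cite{Gar}, applied to packing complexes.

\begin{lemma}\label{lem:garland}
Let $c\geq0$, and suppose that $x_i=N_i/d_i-c\geq1$ for all $i$. If $c<x_ix_j$ for all $i\neq j$, and $c<x_i^2$ for all $i$ with $d_i\geq2$, then $H_c^{\dd}(\N)=0$.
\end{lemma}

\begin{proof}
For $c=0$ the claim is that the complex is nonempty, so let $c\geq1$. We may use real coefficients. It suffices to show that a chain $z$ on the $c$--element faces is zero if both its boundary and its coboundary $\delta z$ vanish.

Put $f_i=N_i-cd_i$. Each $c$--element face lies in $\Delta=\prod_i\binom{f_i}{d_i}$ faces with $c+1$ elements. For a face $\tau$ with $c-1$ elements, define $z_\tau(v)=z(v\tau)$ on the vertices of its link, and let $A_\tau$ be the adjacency operator of the graph of the link. Expanding the squares gives
\[\|\delta z\|^2=\Delta\|z\|^2-\sum_\tau\langle A_\tau z_\tau,z_\tau\rangle,\qquad\sum_\tau\|z_\tau\|^2=c\|z\|^2.\]
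Since $z$ is a cycle, each $z_\tau$ is orthogonal to the constants.

The operator $A_\tau$ is the tensor product of the adjacency operators of the Kneser graphs of $d_i$--subsets of an $(f_i+d_i)$--set. By \cite[Thm.~9.4.3]{GR} its eigenvalues are
\[\prod_i(-1)^{e_i}\binom{f_i-e_i}{d_i-e_i},\qquad\ul 0\leq\ul e\leq\dd,\]
where $\ul e=\ul 0$ corresponds to the constants. Since $f_i\geq d_i$, such an eigenvalue has absolute value at most $\Delta\prod_ix_i^{-e_i}$. If it is positive and $\ul e\neq\ul 0$, then $\sum e_i\geq2$, so it is less than $\Delta/c$. Therefore $\|\delta z\|^2>0$ unless $z=0$.
\end{proof}

\section{Syzygies as sections of vector bundles}\label{sec:bundles}

The constructions in this section apply to any $\N\geq\ul 0$ and to any choice of moving indices. On $X'=\PP V_1\times\cdots\times\PP V_r$, set
\[\mc L=\mc O(\dd'),\qquad W=H^0(\mc L),\qquad\mc M=\ker(W\oo\mc O\to\mc L),\qquad\mc E_t=\bw^t(\mc M\oo\mc L^{-1}\oo U).\]
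The Koszul differential makes the bundles
\[\mc K_a=\bw^a(W\oo\mc L^{-1}\oo U)\oo R_{\N''-a\dd''}\]
into a bounded complex, and $H^0(\mc K_\bullet(\N'))=C_\bullet(\N)$. Since the $V_i$ are large, the $\mc K_a(\N')$ have no higher cohomology. Let $\mc Z_a$, $\mc B_a$, $\mc H_a$ be the sheaves of cycles, boundaries and homology of $\mc K_\bullet$.

\begin{lemma}\label{lem:filt}
The sheaves $\mc Z_a$ and $\mc H_a$ are locally free. They have equivariant filtrations whose quotients are, respectively,
\[\mc E_t\oo Z^{\dd''}_{a-t}(\N''-t\dd'')\quad\text{and}\quad\mc E_t\oo H^{\dd''}_{a-t}(\N''-t\dd''),\qquad0\leq t\leq a.\]
These filtrations are compatible with multiplication by elements of $V_j$, $j>r$.
\end{lemma}

\begin{proof}
Use the sequence $0\to\mc M\oo\mc L^{-1}\to W\oo\mc L^{-1}\to\mc O\to0$ to filter $\mc K_\bullet$ by the number of exterior factors from $\mc M\oo\mc L^{-1}\oo U$. The differential kills these factors, so the quotients are the complexes $\mc E_t\oo C^{\dd''}_{\bullet-t}(\N''-t\dd'')$. A local splitting of the sequence identifies $\mc K_\bullet$, as a filtered complex, with the direct sum of these quotients. Hence taking cycles or homology commutes with passing to the quotients.
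\end{proof}

\begin{proposition}\label{prop:eps}
Let $\eps:H_p(\N)\to H^0(\mc H_p(\N'))$ be the natural map, and let $T_p(\N)$ be its kernel.
\begin{enumerate}
\item We have $T_p(\N)\simeq H^1(\mc Z_{p+1}(\N'))$, and $\coker\eps$ embeds in $H^2(\mc Z_{p+1}(\N'))$.
\item Every irreducible constituent of $T_p(\N)$ occurs in $H^j(\mc H_{p+j}(\N'))$ for some $j\geq1$. Every irreducible constituent of $\coker\eps$ occurs in $H^{j+1}(\mc H_{p+j}(\N'))$ for some $j\geq1$.
\item $T_p(\N)$ is the space of classes killed by some monomial in $y_1,\dots,y_r$.
\end{enumerate}
\end{proposition}

\begin{proof}
We suppress the twist by $\N'$. Consider the sequences
\[0\to\mc Z_{a+1}\to\mc K_{a+1}\to\mc B_a\to0,\qquad0\to\mc B_a\to\mc Z_a\to\mc H_a\to0.\]
The first gives $H^h(\mc B_a)\simeq H^{h+1}(\mc Z_{a+1})$ for $h\geq1$. Since $H_p(\N)$ is the cokernel of $H^0(\mc K_{p+1})\to H^0(\mc Z_p)$, the kernel of $\eps$ is the cokernel of $H^0(\mc K_{p+1})\to H^0(\mc B_p)$, which is $H^1(\mc Z_{p+1})$. The cokernel of $\eps$ embeds in $H^1(\mc B_p)$. This proves (1). Part (2) follows by iterating the exact sequences
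\[H^{h+1}(\mc Z_{a+1})\to H^h(\mc Z_a)\to H^h(\mc H_a),\qquad h\geq1.\]
For (3), multiplication by a monomial is injective on sections of the locally free sheaf $\mc H_p$, and $T_p(\N)=0$ for $\N'\gg\ul 0$ by (1) and Serre vanishing.
\end{proof}

\begin{lemma}\label{lem:E}
Let $t\geq0$.
\begin{enumerate}
\item We have $H^h(\mc E_t(\N'))\simeq H^{(\dd',1)}_{t-h}(\N',t)$, where the functor on the right is evaluated at $(V_1,\dots,V_r,U)$. This holds in all dimensions for which the bundles $\mc O(\N'-a\dd')$, $0\leq a\leq t$, have no higher cohomology.
\item Suppose that $N_i\geq t(d_i+1)-1$ for all $i\leq r$. Then $\mc M^{\oo t}(\N'-t\dd')$ has no higher cohomology, over any field. In characteristic zero the same follows for $\mc E_t(\N')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Form $\mc K_\bullet$ with a single fixed factor $\PP U$ of degree one, and with $\N''=(t)$. The Koszul complex of $\Sym U$ resolves the ground field. So by Lemma~\ref{lem:filt} the sequence $0\to\mc E_t\to\mc K_t\to\cdots\to\mc K_0\to0$ is exact. After twisting, it is an acyclic resolution of $\mc E_t(\N')$.

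(2) Let $\mc M_i$ be the kernel of $\Sym^{d_i}V_i\oo\mc O\to\mc O(d_i)$ on $\PP V_i$. Its defining sequence shows that it is $1$--regular. Evaluating one factor of $W$ at a time gives a filtration of $\mc M$ whose quotients are sums of copies of
\[\mc O\boxtimes\cdots\boxtimes\mc O\boxtimes\mc M_i\boxtimes\mc O(d_{i+1})\boxtimes\cdots\boxtimes\mc O(d_r).\]
A tensor product of $t$ bundles that are $1$--regular on a projective space is $t$--regular; see \cite[Prop.~1.8.9]{Laz}, whose proof works over any field. So $\mc M^{\oo t}$ is filtered by external products of $t$--regular bundles. Since $N_i-td_i\geq t-1$, the K\"unneth formula gives the vanishing. In characteristic zero, $\mc E_t(\N')$ is a summand of $\mc M^{\oo t}(\N'-t\dd')\oo U^{\oo t}$.
\end{proof}

\begin{lemma}\label{lem:P}
For every $q\geq0$ we have $P\geq q^2$, and $P$ is finite unless $\dd''=(1)$ and $q\geq1$. If $\dd''=(1,\dots,1)$ has at least two entries, then $P=q(q+b)$, where $b$ is the second smallest entry of $\ul b''$.
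\end{lemma}

\begin{proof}
If $q=0$ then $P=0$, because some $b_j<d_j$. Let $q\geq1$ and put $f_j=qd_j+b_j$. The lower bounds follow from Lemma~\ref{lem:garland} with $x_j=f_j/d_j$; note that in the last assertion the smallest $b_j$ is zero. Taking $\dim V_j=1$ deletes the factor $j$. So for the upper bounds it suffices to treat two cases.

First take two factors of degree one, with $f_j=f,g$. Put $t=g(f+1)$ and $\mu=((f+1)^g)$. Then $S_\mu\Omega$ is a summand of $\mc E_t=\bw^t(\Omega\oo U)$, and Theorem~\ref{thm:bott} with $\la=(f^{g+1})$ shows that $H^g(\mc E_t(fg+f))\neq0$. By Lemma~\ref{lem:E}(1), $H^{(1,1)}_{fg}(fg+f,fg+g)\neq0$, so $P\leq fg$. This also follows from \cite{FH}.

Next take one factor $V$ of degree $d\geq2$, with $f_j=f$. We use an Artinian reduction, as in \cite{EEL}. Choose $v=\dim V$ with $(v-1)(d-1)\leq f\leq v(d-1)$. Let $\bar R$ be the quotient of $\Sym V$ by the $d$--th powers of the variables. These form a regular sequence, so the Koszul homology is computed by $\bw^\bullet\bar R_d\oo\bar R$. Since $\bar R_f\neq0$ and $\bar R_{f+d}=0$, the space $\bw^{\mathrm{top}}\bar R_d\oo\bar R_f$ is nonzero in homology.
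\end{proof}

\section{Stable multiplicities and stable ranges}\label{sec:stability}

We return to the notation of the introduction. For now, let $m_\la$ denote the integers defined by the formula in Theorem~\ref{thm:mult}.

\begin{proposition}\label{prop:criterion}
If $\N'\geq2(p-P)\dd'$, then $H^0(\mc H_p(\N'))$ is isomorphic to the right side of \eqref{eq:decomp}. If $\ul s\geq2(p-P)\dd'$ and $\eps$ is bijective for all $\N'\geq\ul s$, then $\ul s$ is a stable range.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:filt}, $\mc H_p$ is filtered by the bundles $\mc E_t\oo K^{\dd''}_{p-t,q}(\ul b'')$ with $0\leq t\leq p-P$. The Euler sequence filters $\Sym^{d_i}V_i\oo\mc O(-d_i)$ with quotients $\Sym^e\Omega_i$, $0\leq e\leq d_i$, and evaluation is the projection to the quotient with $e=0$. So $\mc M\oo\mc L^{-1}$ has a filtration with associated graded $G(\Omega_1,\dots,\Omega_r)$. It follows that $\mc H_p$ has an equivariant filtration with associated graded
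\[\bigoplus_\la\big((S_{\la^1}\Omega_1\boxtimes\cdots\boxtimes S_{\la^r}\Omega_r)\oo S_{\la^{r+1}}V_{r+1}\oo\cdots\oo S_{\la^n}V_n\big)^{\oplus m_\la}.\]
Here $|\la^i|\leq d_i(p-P)$ for $i\leq r$, so $N_i\geq|\la^i|+\la^i_1$. Theorem~\ref{thm:bott} now gives the first assertion.

For the second, the maps in Definition~\ref{def:range} are injective because $\mc H_p$ is locally free. By the first assertion, their sources and targets have equal dimensions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mult} and of Theorem~\ref{thm:range}(a)]
Suppose that $N_i\geq p(d_i+1)+d_i$ for all $i\leq r$. By Lemma~\ref{lem:E}(2), the bundles $\mc E_t(\N')$ with $t\leq p+1$ have no higher cohomology. By Lemma~\ref{lem:filt}, neither does $\mc Z_{p+1}(\N')$. So Proposition~\ref{prop:eps}(1) gives
\begin{equation}\label{eq:epsiso}
\eps\text{ is bijective if }N_i\geq p(d_i+1)+d_i\text{ for all moving }i.
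\end{equation}
Both statements now follow from Proposition~\ref{prop:criterion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}(b), (c)(i), (c)(ii) and (d)]
(b) We may assume that $t=p-P\geq0$. Since $W$ is a summand of $G$, the functor $\bw^t(G\oo U)$ contains $\Sym^tW\oo\bw^tU$. Hence it contains $\bigotimes_{i\leq r}\Sym^{td_i}V_i\oo\bw^tU$. As $K^{\dd''}_{P,q}(\ul b'')\neq0$, we get $m_\la\neq0$ for some $\la$ with $\la^i=(td_i)$ for all $i\leq r$. The weight $\la^i[N_i]$ is dominant only when $N_i\geq2td_i$.

(c)(i) If $q=0$ then $\mc K_{p+1}=0$, so $\eps$ is always bijective. Apply Proposition~\ref{prop:criterion} and (b).

(c)(ii) For $d_i\geq2$ and $p\geq4P+2$ we have $(d_i-1)p\geq d_i(2P+1)$, that is,
\begin{equation}\label{eq:dominates}
2d_i(p-P)\geq p(d_i+1)+d_i.
\end{equation}
So the bounds in (a) and (b) agree.

(d) Fix $i\leq r$. By (b), it suffices to show that every stable range has $s_i\geq p(d_i+1)+d_i$. Take the other moving parameters to be large, and set $\dim V_l=1$ for $l\neq i,j$. This selects the constituents that have one row in those factors, and it leaves the functor $H_p^{(d_i,1)}(N_i,p+1)$. By Lemma~\ref{lem:E} this functor is $H^1(\PP V_i,\mc E_{p+1}(N_i))$, and it vanishes for large $N_i$.

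Now let $N_i=p(d_i+1)+d_i-1$ and $\dim V_i=2$. Lemma~\ref{lem:E}(1) still applies, because $N_i-(p+1)d_i\geq-1$. On $\PP^1$ we have $\mc M\simeq\mc O(-1)^{\oplus d_i}$, so $\mc E_{p+1}(N_i)$ is a nonzero sum of copies of $\mc O(-2)$. Its $H^1$ is nonzero, so the multiplicities are not yet stable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Put $x=\max\{p-2q^2,\ 3\sqrt p\}$ and let $\N'\geq\ul s$, so that $N_i\geq d_i(p+x)$. Since $P\geq q^2$, Proposition~\ref{prop:criterion} reduces us to showing that $\eps$ is bijective.

The sheaf $\mc H_{p+j}$ is zero for $j>q$. For $1\leq j\leq q$, put $w=q-j$. Then $\mc H_{p+j}$ is filtered by the bundles $\mc E_t\oo K^{\dd''}_{p+j-t,w}(\ul b'')$, which by Lemma~\ref{lem:P} vanish unless $t\leq p+j-w^2$. By Proposition~\ref{prop:eps}(2) it suffices to prove that
\[H^h(\mc E_t(\N'))=0\quad\text{for }h\in\{j,j+1\}\text{ and }t\leq p+j-w^2.\]

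Let $j=1$. By Lemma~\ref{lem:E}(2) it is enough that $N_i\geq(p-w^2)(d_i+1)+d_i$. For $d_i=1$ this is assumed. For $d_i\geq2$ it follows from $d_i(x+w^2-1)\geq p-w^2$, and therefore from
\[2x+3w^2-2\geq p.\]
If $x\geq8$, then $p\leq x+2(w+1)^2$ shows that the left side exceeds $p$ by at least $x-8+(w-2)^2\geq0$. Otherwise $3\leq x<8$, and $p\leq x^2/9\leq x\leq2x-2$.

Let $j\geq2$ and put $c=t-h\leq p-w^2$. By Lemma~\ref{lem:E}(1) we need $H_c^{(\dd',1)}(\N',t)=0$, and we may assume $c\geq0$. In Lemma~\ref{lem:garland} we have $x_i\geq x+w^2$ for $i\leq r$, and $x_{r+1}=h\geq j$. Since $c\leq p<x^2$, it remains to check that $p-w^2<j(x+w^2)$.

Suppose instead that $p\geq jx+(j+1)w^2$. Together with $p\leq x+2(j+w)^2$, this gives $(j-1)(x+w^2)\leq2j(j+2w)$, and so
\[x\leq4j+8w-w^2\leq4j+16.\]
Together with $9p\leq x^2$, it gives $x\geq9j+27w^2/x$. Hence $j\leq3$ and $x\leq28$. Comparing the two bounds for $x$ once more yields $10\leq5j\leq8w-\frac{55}{28}w^2<9$, a contradiction.
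\end{proof}

For arbitrary $\dd$ and large $p$, the only obstruction to the range $2(p-P)\dd'$ is the torsion $T_p$.

\begin{lemma}\label{lem:onto}
If $p\geq4P+2$ and $\N'\geq2(p-P)\dd'$, then $\eps$ is surjective.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:eps}(1) and Lemmas~\ref{lem:filt} and~\ref{lem:E}(1), it suffices to show that $H_c^{(\dd',1)}(\N',c+2)=0$ for $0\leq c\leq p-1$. In Lemma~\ref{lem:garland} we have $x_{r+1}=2$, and $x_i\geq p-2P+1\geq p/2+2$ for $i\leq r$. So that lemma applies.
\end{proof}

\section{Vanishing of torsion for Segre varieties}\label{sec:segre}

Until the final proof of this section we take $\dd=(1,\dots,1)$, and we write $q_l=N_l-p$. The symbol $T_p(\N)$ refers to the case in which $1$ is the only moving index, so it denotes the classes killed by a power of $y_1$. Fix integers $2\leq q\leq q'$, and put
\[P=qq',\qquad\kappa_2=2P+1,\qquad\kappa_n=25\kappa_{n-1}^2\quad(n\geq3).\]

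\begin{proposition}\label{prop:torsion}
Let $n\geq2$ and $p\geq0$. If
\begin{equation}\label{eq:hyp}
q_1\geq\max\{p-2P,\ \kappa_n\},\qquad q_2=q,\qquad q_3,\dots,q_n\geq q',
\end{equation}
then $T_p(\N)=0$.
\end{proposition}

The proof is by induction on $n$ and uses three lemmas. The first shows that the partitions occurring in the torsion, in the last factor, contain a large rectangle. The second organizes the torsion for varying $p$ into modules over an exterior algebra. The generators of the relevant modules will be too small to contain the rectangle. The third shows that such a module vanishes in large degree.

\begin{lemma}\label{lem:rectangle}
Let $n\geq3$, and assume Proposition~\ref{prop:torsion} for $n-1$ factors. Suppose that \eqref{eq:hyp} holds with $\kappa_{n-1}$ in place of $\kappa_n$. If $S_\delta V_n$ occurs in $T_p(\N)$, then $\delta$ contains a rectangle with at least two rows, at least $q_n$ columns, and at least $P+q_n$ boxes.
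\end{lemma}

\begin{proof}
Apply Section~\ref{sec:bundles} with $n$ as the only moving index, and let $\eps_n$ be the resulting map. By the inductive hypothesis, powers of $y_1$ act injectively on the groups $H_{p-t}(N_1-t,\dots,N_{n-1}-t)$, $0\leq t\leq p$. By Lemma~\ref{lem:filt} they act injectively on the target of $\eps_n$. Hence $T_p(\N)\subset\ker\eps_n$.

By Proposition~\ref{prop:eps}(2) and Lemma~\ref{lem:filt}, there are $j\geq1$ and $t$ such that $S_\delta V_n$ occurs in $H^j(\PP V_n,\mc E_t(N_n))$ and
\[H_c(N_1-t,\dots,N_{n-1}-t)\neq0,\qquad c=p+j-t.\]
Since $N_l-t-c=q_l-j$, this forces $j\leq q$. It also forces $c\geq(q-j)(q'-j)$. This is trivial for $j=q$, and for $j<q$ it follows from Lemma~\ref{lem:garland}, because $q_1\geq q'$.

The bundle $\mc E_t$ is a sum of bundles $S_\mu\Omega$ with $|\mu|=t$. So Theorem~\ref{thm:bott} gives $\delta_{j+1}=N_n+j-t=q_n+c$. For $j<q$ we have $(j+1)(q'-j)\geq q'$. In all cases, therefore,
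\[(j+1)(q_n+c)\geq q_n+jq'+(q-j)q'=q_n+P.\qedhere\]
\end{proof}

We now let $1$ be the moving index, so that $U=V_2\oo\cdots\oo V_n$. Let $v_1=y_1,v_2,\dots$ be the basis of $V_1$, and let $\bar V$ be the span of $v_2,v_3,\dots$. Let $F_\bullet$ be the fiber of $\mc K_\bullet(N_1)$ at the point where $v_1=1$ and $\bar V=0$. Identifying $v_1\oo U$ with $U$, we have
\[F_a=\bw^a(V_1\oo U)\oo R_{\N''-a\dd''}=\bigoplus_t\bw^t(\bar V\oo U)\oo C^{\dd''}_{a-t}(\N''-t\dd''),\]
and the differential acts on the second factor. The cycles in $F_{p+1}$ are
\[\bigoplus_t\bw^t(\bar V\oo U)\oo Y_{p+1-t},\qquad\text{where }Y_c=Z^{\dd''}_c(c+q_2-1,\dots,c+q_n-1).\]
Let $D\in\mathfrak{gl}(V_1)$ send $v_1$ to $v_2$ and kill $\bar V$. Its action on $F_\bullet$ commutes with the differential, with multiplication by $\bw(\bar V\oo U)$, and with the raising operators of $\mathfrak{gl}(\bar V)$. For $c\geq0$ and $k\geq1$, define
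\[Q^{c,k}=\coker\Big(D^k:\ \bw(v_2\oo U)\oo Y_{c+k}\longrightarrow\bw(v_2\oo U)\oo Y_c\Big).\]
We grade it by the exterior degree in the target. It is a module over $\bw(v_2\oo U)\simeq\bw U$, generated by $Q^{c,k}_0=Y_c$. It depends on $q_2,\dots,q_n$, but not on $p$ or $q_1$.

\begin{lemma}\label{lem:Q}
Suppose that $q_1\geq1$. Let $\la=(\la_1,\la_2,\nu)$ be a partition of $N_1$, where $\nu=(\la_3,\la_4,\dots)$. Put $c=\la_2-q_1$ and $k=\la_1-\la_2+1$. Let $T^\la$ be the space of $\GL(V_1)$--highest weight vectors of weight $\la$ in $T_p(\N)$.
\begin{enumerate}
\item If $c<0$, or if $Q^{c,k}_{\la_1+1-\nu_1}=0$, then $T^\la=0$.
\item If $c\geq0$ and $\nu$ is empty, then $T^\la\simeq Q^{c,k}_{\la_1+1}$, functorially in $V_2,\dots,V_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C^\la_\bullet\subset C_\bullet(\N)$ consist of the $\GL(V_1)$--highest weight vectors of weight $\la$. Let $F_\bullet^\mu\subset F_\bullet$ consist of the $\GL(\bar V)$--highest weight vectors of weight $\mu$.

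We use the description of highest weight vectors in a tensor product from \cite[\S2]{PRV}. Let $B$ be a finite dimensional representation of $\GL(V_1)$, let $f\geq0$, and let $E_{i,i+1}$ be the raising operators. Taking the coefficient of $v_1^f$ identifies the highest weight vectors of weight $\la$ in $B\oo\Sym^fV_1$ with the vectors $x\in B$ of weight $(\la_1-f,\la_2,\nu)$ such that $E_{12}^{f+1}x=0$ and $E_{i,i+1}x=0$ for $i\geq2$. For the copy of $\mathfrak{sl}_2$ generated by $E_{12}$ and $D$, the conditions $E_{12}^{f+1}x=0$ and $D^kx=0$ are equivalent. Indeed, each says that $x$ lies in a sum of modules of highest weight at most $\la_1-\la_2+f$. Taking $f=N_1-a$, we find that evaluation at our point gives
\[C_a^\la\simeq\ker\big(D^k:F_a^{(\la_2,\nu)}\to F_a^{(\la_1+1,\nu)}\big)\qquad\text{for }a\leq p+1,\]
compatibly with the differentials.

The Borel orbit of the point is dense. So a highest weight section of $\mc H_p(N_1)$ is zero if and only if it vanishes at the point. Thus $T^\la$ consists of the classes of those cycles $z\in C_p^\la$ that have the form $z=\partial w$ with $w\in F_{p+1}^{(\la_2,\nu)}$. For such $w$, the element $D^kw$ is a cycle. The rule $z\mapsto D^kw$ gives a well defined map
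\begin{equation}\label{eq:connecting}
T^\la\longrightarrow\coker\Big(D^k:\ \bw(\bar V\oo U)^{(\la_2,\nu)}\oo Y_{c+k}\to\bw(\bar V\oo U)^{(\la_1+1,\nu)}\oo Y_c\Big).
\end{equation}
It is injective: if $D^kw=D^kw'$ for a cycle $w'$, then $w-w'\in C^\la_{p+1}$ and $z=\partial(w-w')$.

(1) If $c<0$ then $Y_c=0$. In general, by the Cauchy formula, $\bw(\bar V\oo U)^\mu$ is spanned by the products $\bigwedge_i\bigwedge_{j\leq\mu_i}(v_{i+1}\oo u_j)$ with $u_j\in U$. Therefore
\[\bw(\bar V\oo U)^{(\la_1+1,\nu)}=\bw(\bar V\oo U)^{(\nu_1,\nu)}\wedge\bw^{\la_1+1-\nu_1}(v_2\oo U).\]
Since $D$ is linear over $\bw(\bar V\oo U)$, the vanishing of $Q^{c,k}_{\la_1+1-\nu_1}$ implies that of the target of \eqref{eq:connecting}.

(2) Here the target of \eqref{eq:connecting} is $Q^{c,k}_{\la_1+1}$. The spaces $F_{p+1}^{(\la_2)}$ and $F_{p+1}^{(\la_1+1)}$ are full weight spaces in the $\mathfrak{sl}_2$--module obtained from $F_{p+1}$ by replacing $V_1$ with $\langle v_1,v_2\rangle$. Their weights are $p+1-2\la_2$ and $p-1-2\la_1$. The sum of these is $-2q_1<0$, so $D^k$ maps the first space onto the second. Any cycle in the second space is thus $D^kw$ for some $w$. Then $\partial w\in C^\la_p$, which shows that \eqref{eq:connecting} is surjective.
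\end{proof}

Write $U=V_n\oo U'$. The proof of the next lemma evaluates functors on an odd vector space, a device used in \cite{Sno} to detect nilpotence in twisted commutative algebras.

\begin{lemma}\label{lem:rowcolumn}
Let $Q$ be a graded $\bw U$--module in the category of polynomial functors of $V_n$. Suppose that it is generated by $Q_0$, and that $Q_0$ is homogeneous of degree $e$ in $V_n$. Let $a\geq1$. Suppose that $Q_a$ contains no $S_\delta V_n$ with $\delta$ obtained from a partition of $e$ by adding $a$ boxes to its first row, or $a$ boxes to its first column. Then $Q_t=0$ for $t\geq(a+e)^2$.
\end{lemma}

\begin{proof}
Put $\mathfrak a=y_n\oo U'$, and let $Q_0(h)=\{\xi\in Q_0:\mathfrak a^h\xi=0\}$. If $\xi\in Q_0$ is a highest weight vector of weight $\mu$, then $\mathfrak a^a\xi$ consists of highest weight vectors of weight $(\mu_1+a,\mu_2,\dots)$. So $\xi\in Q_0(a)$.

Each $Q_0(h)$ is stable under the stabilizer in $\mathfrak{gl}(V_n)$ of the line through $y_n$. For an arbitrary $X\in\mathfrak{gl}(V_n)$ and $\xi\in Q_0(h)$, the Leibniz rule gives
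\[\mathfrak a^{h+1}X\xi\subset X(\mathfrak a^{h+1}\xi)+U\mathfrak a^h\xi=0,\]
so $X\xi\in Q_0(h+1)$. By the Poincar\'e--Birkhoff--Witt theorem, $Q_0$ is spanned by the vectors obtained from highest weight vectors by applying first the stabilizer, and then operators that lower the degree in $y_n$. A product of more than $e$ of the latter is zero. Thus $\mathfrak a^{a+e}Q_0=0$, and by equivariance $\Sym^{a+e}V_n\oo\bw^{a+e}U'$ annihilates $Q$.

Now evaluate all the functors on a large, purely odd space $V_n$. This transposes every partition, and $\bw U$ remains graded commutative in the super sense. The same argument, using the hypothesis on columns, shows that the summand $\bw^{a+e}V_n\oo\Sym^{a+e}U'$ of the original functor $\bw^{a+e}U$ also annihilates $Q$.

Finally, $\bw^tU$ is spanned by the products $\bigwedge_{(i,j)\in\gamma}(x_i\oo u_j)$, where $\gamma\vdash t$, $x_i\in V_n$ and $u_j\in U'$. If $t\geq(a+e)^2$, then $\gamma$ has a row or a column of length at least $a+e$. So each of these products annihilates $Q$.
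\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:torsion}]
If $n=2$, then $q_1q_2\geq2q_1>p$, and $H_p(\N)=0$ by Lemma~\ref{lem:garland}. Let $n\geq3$, and put
\[a=\kappa_{n-1}+2P+1,\qquad A=(2a+2P)^2.\]
Since $\kappa_{n-1}\geq2P+1$, we have $2a+2P\leq5\kappa_{n-1}-1$, and therefore $A+2P\leq\kappa_n$. We claim that
\begin{equation}\label{eq:claim}
Q^{c,k}_t=0\quad\text{whenever }2c+k\leq2P+1\text{ and }t\geq A.
\end{equation}

To prove this, keep $q_2,\dots,q_n$, but replace $p$ and $q_1$ by
\[\tilde p=a+c-1,\qquad\tilde q_1=a-k-c.\]
Then $\tilde q_1\geq\kappa_{n-1}$ and $\tilde p-\tilde q_1=2c+k-1\leq2P$. Lemma~\ref{lem:Q}(2), with $\la=(a-1,a-k)$, embeds $Q^{c,k}_a$ in the corresponding torsion space. So every constituent $S_\delta V_n$ of $Q_a^{c,k}$ contains a rectangle as in Lemma~\ref{lem:rectangle}. The degree of $Y_c$ in $V_n$ is $e=c+q_n-1$, and $|\delta|=a+e$.

If $q_n\geq a+c$, then $|\delta|<2q_n$, so no such $\delta$ exists. In this case $Q_a^{c,k}=0$, and \eqref{eq:claim} follows. Otherwise $e\leq a+2P$. Since $c\leq P$, we also have $e<P+q_n$, so no partition of $e$ contains the rectangle. Adding boxes to the first row or column does not change this, because the corner of the rectangle lies in neither. Lemma~\ref{lem:rowcolumn} now proves \eqref{eq:claim}.

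We return to the given $p$ and $q_1$. Let $\la\vdash N_1$, and use the notation of Lemma~\ref{lem:Q}. We may assume that $c\geq0$, so that $\la_1\geq\la_2\geq q_1$. We have
\[1\leq2c+k=p-q_1+1-|\nu|\leq2P+1-|\nu|.\]
Hence $\nu_1\leq2P$, and $\la_1+1-\nu_1\geq\kappa_n-2P\geq A$. By \eqref{eq:claim} and Lemma~\ref{lem:Q}(1), $T^\la=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}(c)(iii)]
The degrees $d_1,\dots,d_r$ are again arbitrary. The hypothesis on $p$ implies that $P$ is finite, so there are at least two fixed factors. By Lemma~\ref{lem:P} we have $P=qq'$ with $q'=q+b$. One fixed index has $N_j-p=q$, and the others have $N_j-p\geq q'$. Since $P\geq4$,
\[4P+2\leq\kappa_n+2P+1\leq25\kappa_n=(50P+25)^{2^{n-2}}\leq p.\]

Let $\N'\geq2(p-P)\dd'$. By Lemma~\ref{lem:onto}, $\eps$ is surjective. In view of part (b) and Propositions~\ref{prop:eps}(3) and~\ref{prop:criterion}, it remains to show that each $y_i$, $i\leq r$, acts injectively on $H_p(\N)$ for all such $\N'$.

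Every moving index with $d_i=1$ has $N_i-p\geq p-2P\geq\kappa_n\geq q'$. So if all the $d_i$ equal one, Proposition~\ref{prop:torsion} finishes the proof, after renumbering the factors.

Otherwise, apply Section~\ref{sec:bundles} with $J=\{i:d_i\geq2\}$ as the set of moving indices. By \eqref{eq:epsiso} and \eqref{eq:dominates}, $H_p(\N)$ is the space of sections of a twist of the resulting bundle $\mc H_p$. Hence $y_i$ acts injectively for $i\in J$. For $i\leq r$ outside $J$, Proposition~\ref{prop:torsion} shows that $y_i$ acts injectively on each quotient of the filtration of $\mc H_p$ in Lemma~\ref{lem:filt}. So it acts injectively on sections as well.
\end{proof}

\section{An example: torsion in a chessboard complex}\label{sec:example}

The hypothesis on $p$ in Theorem~\ref{thm:range}(c)(iii) is probably far from optimal. However, it cannot be replaced by the hypothesis $p\geq4P+2$ of case (ii).

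\begin{example}
Take $\dd=(1,1,1)$, $r=1$, $\N''=(27,27)$ and $p=25$. Then $q=2$, $P=4$ and $2(p-P)=42$. By Lemma~\ref{lem:Q}(2), the part of $T_{25}(42,27,27)$ of highest weight $(24,18)$ is $Q^{1,7}_{25}$.

Evaluate this functor at $\dim V_2=\dim V_3=5$. The quotient of $Y_c$ by the boundaries is $K_{c,1}$ of the Segre variety $\PP^4\times\PP^4$. By Lascoux's resolution \cite[Ch.~6]{Wey}, this is
\[\bigoplus_{\alpha+\beta=c-1}S_{(1+\alpha,1^{1+\beta})}V_2\oo S_{(1+\beta,1^{1+\alpha})}V_3,\]
which is zero for $c=8$. So $Y_8$ consists of boundaries, and the image of $D^7$ does too. Hence $Q^{1,7}_{25}$ maps onto $\bw^{25}U\oo\bw^2V_2\oo\bw^2V_3\neq0$. We conclude that $\tilde H_{24}(\C^{(1,1,1)}_{(N,27,27)})$ is not yet stable at $N=42$.
\end{example}

\section*{Appendix: integral homology}

\setcounter{theorem}{0}
\renewcommand{\thetheorem}{A\arabic{theorem}}

If the group action is ignored, Theorem~\ref{thm:mult} has an integral form, which needs only the second of the two bounds in Theorem~\ref{thm:range}(a). The number of ordered $t$--element faces of $\C^{\dd}_{\N}$ is the polynomial
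\[g_t(\N)=\prod_i\frac{N_i(N_i-1)\cdots(N_i-td_i+1)}{(d_i!)^t}.\]
Put $\rho_t(\N')=\sum_{a=0}^t(-1)^{t-a}\binom ta g_a(\N')$.

\begin{theorem}
If $N_i\geq p(d_i+1)+d_i$ for all $i\leq r$, then
\[\tilde H_{p-1}(\C^{\dd}_{\N};\ZZ)\simeq\bigoplus_{t=0}^p\tilde H_{p-t-1}\big(\C^{\dd''}_{\N''-t\dd''};\ZZ\big)^{\oplus\rho_t(\N')g_t(\N'')/t!}.\]
In particular, the rank of this group, and the multiplicity of each cyclic summand of prime power order, are polynomials in $\N'$ in this range.
\end{theorem}

The range is optimal as a function of $p$ and $d_i$. Indeed, by the proof of Theorem~\ref{thm:range}(d), the rank of $\tilde H_{p-1}(\C^{(d,1)}_{(N,p+1)})$ is zero for large $N$, but not for $N=p(d+1)+d-1$.

\begin{proof}
For a finite set $\sigma$, let $A(\sigma)$ be the free abelian group on the injections from $\sigma$ to the vertices of $\C^{\dd'}_{\N'}$ whose image is a face. Restriction gives maps $A(\sigma)\to A(\tau)$ for $\tau\subset\sigma$. The augmented chain complex of $\C^{\dd}_{\N}$ is $\bigoplus_\sigma A(\sigma)$, where $\sigma$ runs over the faces of $\C^{\dd''}_{\N''}$. Here $A(\sigma)$ lies in degree $|\sigma|$, and the differential is the signed sum of the restrictions.

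Let $L(\sigma)\subset A(\sigma)$ be the common kernel of the restrictions to proper subsets. It is a direct summand, so we may choose a projection $A(\sigma)\to L(\sigma)$ for each face $\sigma$. Restricting and then projecting defines maps
\[\theta_\sigma:A(\sigma)\to A'(\sigma)=\bigoplus_{\tau\subset\sigma}L(\tau).\]
They commute with restriction, where restriction on $A'$ forgets summands.

We show by induction on $t=|\sigma|\leq p+1$ that $\theta_\sigma$ is bijective. This is clear for $t=0$. For $t\geq1$, consider the map of complexes
\[\theta:\bigoplus_{\tau\subset\sigma}A(\tau)\to\bigoplus_{\tau\subset\sigma}A'(\tau).\]
The target is the sum, over $\tau\subset\sigma$, of $L(\tau)$ tensored with the shifted augmented chain complex of the simplex $\sigma\setminus\tau$. Its only homology is $L(\sigma)$, in degree $t$.

After tensoring with any field, the source is the multilinear weight space in the global sections of
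\[(W\oo\mc L^{-1}\to\mc O)^{\oo t}\oo\mc O(\N').\]
This complex is an acyclic resolution of $\mc M^{\oo t}(\N'-t\dd')$. By Lemma~\ref{lem:E}(2), the source has no homology below degree $t$ over any field, and so it has none over $\ZZ$. Its homology in degree $t$ is $L(\sigma)$, on which $\theta$ is the identity. Thus $\theta$ is a quasi--isomorphism. By induction it is bijective in degrees below $t$, so it is bijective in degree $t$.

By M\"obius inversion, $L(\tau)$ has rank $\rho_{|\tau|}(\N')$ for $|\tau|\leq p+1$. In degrees at most $p+1$, the maps $\theta_\sigma$ identify the chain complex of $\C^{\dd}_{\N}$ with a direct sum over the faces $\tau$ of $\C^{\dd''}_{\N''}$. The summand for $\tau$ is $L(\tau)$ tensored with the augmented chain complex of the link of $\tau$, shifted by $|\tau|$. There are $g_t(\N'')/t!$ faces with $t$ elements, and each has link $\C^{\dd''}_{\N''-t\dd''}$. Taking homology in degree $p$ proves the theorem.
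\end{proof}

\end{document}
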